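\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}
\def\ci{\mathsf{CI}}
\def\cm{\mathsf{CM}}
\def\D{\mathrm{D}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\fid{\mathsf{FID}}
\def\fP{\mathfrak{P}}
\def\fQ{\mathfrak{Q}}
\def\ge{\geqslant}
\def\gor{\mathsf{Gor}}
\def\height{\operatorname{ht}}
\def\id{\operatorname{id}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\mcm{\mathsf{MCM}}
\def\n{\mathfrak{n}}
\def\P{\mathbb{P}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\reg{\mathsf{Reg}}
\def\S{\mathsf{S}}
\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\T{\mathsf{T}}
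\def\V{\mathrm{V}}

\begin{document}
\title{Excellence as openness of loci over power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a commutative noetherian ring $R$ is quasi-excellent if and only if the regular locus of every finitely generated $R[[x]]$-algebra is open.
Thus Grothendieck's axiom on formal fibers is itself a condition of openness.
Acceptable, $\cm$-excellent and Nagata rings are characterized in the same way; for acceptable rings this gives a converse to the openness theorem for $\fid$-loci.
We also determine, for each finitely generated $R$-module $M$, when the $\fid$, $\gor$, $\cm$ and $\mcm$-loci of $M[[x]]$ are open.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In this paper every ring is commutative and noetherian, and every module is finitely generated.

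Following Grothendieck \cite{G}, a ring $R$ is called \textit{quasi-excellent} if it satisfies two axioms:
\begin{enumerate}
\item[(J-2)] the regular locus of every finitely generated $R$-algebra is open;
\item[(G)] the formal fibers of all the local rings of $R$ are geometrically regular.
\end{enumerate}
It is \textit{excellent} if it is also universally catenary.
Replacing ``regular'' with ``Gorenstein'' gives the \textit{acceptable} rings of Sharp \cite{Sh}, and replacing it with ``Cohen--Macaulay'' gives the \textit{$\cm$-excellent} rings of \v{C}esnavi\v{c}ius \cite{Ce}.

The first axiom and its variants are governed by the Nagata criterion \cite{GM, MV, N}, and they imply the openness of many loci of modules.
Leuschke \cite{L} treated the Gorenstein locus, and Takahashi \cite{T} the finite injective dimension locus, or $\fid$-locus, over an excellent ring.
Kimura \cite{K} proved that the $\fid$-locus of every module over an acceptable ring is open.
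His proof makes no use of formal fibers, so it is natural to ask what the second axiom has to do with the openness of loci.

Neither axiom implies the other.
A one-dimensional local ring always satisfies (J-2) but may have bad formal fibers \cite{FR}, and there are rings satisfying (G) whose regular locus is not open \cite{Ho}.
Under additional hypotheses one can pass from good formal fibers to openness.
This is so for semi-local rings \cite{G, V}, and it is the content of the theorem of Brodmann and Rotthaus \cite{BR} and of its extensions by Gabber \cite{KS} and Ikeda \cite{I2}.
In the opposite direction, Grothendieck \cite[(7.9.5)]{G} deduced (G) from the existence of resolutions of singularities, a much stronger hypothesis than openness.

We show that openness alone is enough, once a single formal variable is adjoined.

\begin{thm}\label{main1}
The following are equivalent for a ring $R$.
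\begin{enumerate}[\rm(1)]
\item $R$ is quasi-excellent.
\item $R[[x]]$ satisfies {\rm(J-2)}.
\item The regular locus of $A[[x]]$ is open for every module-finite $R$-algebra $A$.
\end{enumerate}
Moreover, $R$ is excellent if and only if $R[[x]]$ is catenary and satisfies {\rm(J-2)}.
\end{thm}

\noindent
The implication (1) $\Rightarrow$ (2) is due to Gabber \cite{KS}.
The converse is, to our knowledge, new, and the equivalence of (1) and (3) does not use Gabber's theorem.
It follows that the definition of quasi-excellence is forced: a class of rings with open regular loci which is closed under module-finite algebras and power series rings consists of quasi-excellent rings (Corollary \ref{largest}).
The same method gives a converse to Kimura's theorem.

\begin{thm}\label{main2}
A ring $R$ is acceptable (resp. $\cm$-excellent) if and only if $R[[x]]$ is catenary and the $\fid$-locus (resp. the $\cm$-locus) of every module over every homomorphic image of $R[[x]]$ is open.
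\end{thm}

\noindent
Both theorems rest on an exact criterion for a single module, valid over an arbitrary ring.
Here $\gor$, $\cm$ and $\mcm$ stand for the Gorenstein, Cohen--Macaulay and maximal Cohen--Macaulay properties.

\begin{thm}\label{main3}
Let $M$ be an $R$-module and $\P\in\{\fid,\gor,\cm,\mcm\}$.
The $\P$-locus of $M[[x]]$ over $R[[x]]$ is open if and only if the $\P$-locus of $M$ is open and, for every maximal ideal $\m$ of $R$, its inverse image in $\spec(\widehat{R_\m})$ is the $\P$-locus of $\widehat{M_\m}$.
\end{thm}

\noindent
For Serre's conditions the correspondence between loci and formal fibers shifts the index by one.

\begin{thm}\label{main4}
\begin{enumerate}[\rm(1)]
\item A ring $R$ is a Nagata ring if and only if the normal locus of every domain that is module-finite over $R[[x]]$ is open.
\item Let $n\ge1$. If the $(\S_{n+1})$-locus of $R[[x]]/\q$ contains a nonempty open subset for every prime ideal $\q$, then the formal fibers of $R$ satisfy $(\S_n)$. The converse holds if $R$ is semi-local.
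\end{enumerate}
\end{thm}

\noindent
The ``only if'' part of (1) is a theorem of Marot \cite{Mar}, and the converse in (2) uses a theorem of Lyu \cite{Ly}.

The proofs of the new implications are elementary.
Their starting point is that, over an $I$-adically complete ring, a prime ideal of dimension one in a completed local ring descends unless it contains $I$ (Lemma \ref{descent}).
This device is not ours: it is familiar from the work of Rotthaus \cite{R} and Nishimura \cite{Ni} on lifting good formal fibers from a quotient ring.
Also, particular examples of bad formal fibers and of non-open loci appear side by side already in \cite{FR}.
Our point is that over $R[[x]]$ these primes are numerous enough to turn \textit{every} bad formal fiber of $R$ into a failure of openness.

The paper is arranged as follows.
Section 2 fixes the notation and collects standard facts.
In Section 3 we compare loci over an ideal-adically complete ring with loci over its completed local rings.
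In Section 4 we compute the interior of a locus of $M[[x]]$ and obtain Theorem \ref{main3}.
Theorems \ref{main1} and \ref{main2} are proved in Section 5, and Theorem \ref{main4} in Section 6.
Section 7 contains examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and lemmas}

In this section we introduce the properties to be studied and recall how they behave under flat homomorphisms.
From now on $R$ is a ring.
We write $\kappa(\p)$ for the residue field at a prime ideal $\p$, and use $\V(I)$ and $\D(f)$ in their usual sense.
A \textit{finite $R$-domain} is an integral domain which is a module-finite $R$-algebra; the structure map need not be injective.

For a property $\P$ of modules over local rings and an $R$-module $M$, the \textit{$\P$-locus} $\P_R(M)$ is the set of prime ideals $\p$ such that the $R_\p$-module $M_\p$ has $\P$.
A property of local rings is regarded as a property of modules which depends only on the ring.
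Its locus is denoted by $\P(R)$, and we say that $R$ has $\P$ if $\P(R)=\spec(R)$.

\begin{dfn}
A property $\P$ of modules over local rings is \textit{admissible} if the following hold for every flat local homomorphism $(A,\m)\to B$ and every $A$-module $M$.
\begin{enumerate}
\item[(A1)] If $M$ has $\P$, then so does $M_\p$ for every $\p\in\spec(A)$.
\item[(A2)] If $B\otimes_AM$ has $\P$, then so does $M$.
\item[(A3)] If $M$ has $\P$ and $B/\m B$ is regular, then $B\otimes_AM$ has $\P$.
\end{enumerate}
\end{dfn}

\begin{ex}\label{adm}
Let $(A,\m)\to B$ be a flat local homomorphism, and put $F=B/\m B$.
For a nonzero $A$-module $M$ one has
\begin{equation}\label{formula}
\begin{aligned}
\depth (B\otimes_AM)&=\depth M+\depth F,\\
\dim (B\otimes_AM)&=\dim M+\dim F,\\
\id_B(B\otimes_AM)&=\id_AM+\id_FF;
\end{aligned}
\end{equation}
see \cite[Proposition 1.2.16 and Theorem A.11]{BH} and \cite{FT}.
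\begin{enumerate}[\rm(1)]
\item As in \cite{K}, the zero module is considered to have $\fid$, $\cm$ and $\mcm$, and a module has $\gor$ when it has both $\fid$ and $\mcm$.
These four properties are stable under localization, so they are admissible by \eqref{formula}.
\item Let $\mathcal{R}=\{\reg,\ci,\gor,\cm\}$ be the set consisting of the regular, complete intersection, Gorenstein and Cohen--Macaulay properties of local rings.
Each $\P\in\mathcal{R}$ is admissible, and it also satisfies:
\begin{enumerate}
\item[(A4)] if $A$ and $F$ have $\P$, then so does $B$.
\end{enumerate}
See \cite[Section 23]{Mat}, and \cite{A} for $\ci$.
\end{enumerate}
\end{ex}

\begin{dfn}
Let $\P\in\mathcal{R}$ and $1\le n\le\infty$.
\begin{itemize}
\item $R$ satisfies $(\P_n)$ if $R_\p$ has $\P$ for every prime ideal $\p$ with $\depth R_\p<n$.
\item An algebra $F$ over a field $k$ satisfies $(\P_n)$ \textit{geometrically} if $F\otimes_kL$ satisfies $(\P_n)$ for every finite field extension $L$ of $k$.
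\item $R$ is \textit{$\P$-2} if $\P(A)$ is open for every finitely generated $R$-algebra $A$.
\item $R$ is \textit{$\P$-quasi-excellent} if it is $\P$-2 and the formal fibers of all its local rings satisfy $(\P_\infty)$ geometrically.
\end{itemize}
\end{dfn}

Thus $(\P_\infty)$ means having $\P$, and $(\cm_n)$ is Serre's condition $(\S_n)$.
By Serre's criteria, $(\reg_1)$ means reduced and $(\reg_2)$ means normal.
The condition $\reg$-2 is (J-2).

\begin{lem}\label{flat}
Let $A\to B$ be a flat homomorphism, $\P\in\mathcal{R}$, and $1\le n\le\infty$.
\begin{enumerate}[\rm(1)]
\item If $B$ is faithfully flat over $A$ and satisfies $(\P_n)$, then so does $A$.
\item If $A$ and all the fiber rings satisfy $(\P_n)$, then so does $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): For $\p\in\spec(A)$, choose a prime ideal $\q$ of $B$ which is minimal among those lying over $\p$.
Then $\depth B_\q=\depth A_\p$ by \eqref{formula}, and (A2) applies.

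(2): If $\depth B_\q<n$ and $\p=\q\cap A$, then $A_\p$ and $B_\q/\p B_\q$ have depth less than $n$ by \eqref{formula}.
Now use (A4).
\end{proof}

A finite field extension is a complete intersection homomorphism.
Hence Lemma \ref{flat} (2) shows that for $\P\ne\reg$ the word ``geometrically'' can be omitted.
In particular, the excellent, acceptable and $\cm$-excellent rings are the universally catenary $\P$-quasi-excellent rings for $\P=\reg,\gor,\cm$, respectively.

The next lemma is the usual reduction to generic formal fibers at maximal ideals.

\begin{lem}\label{fibers}
Let $\P\in\mathcal{R}$, $1\le n\le\infty$, and $\q\in\spec(R)$.
Suppose that the generic fiber of $A\to\widehat{A_\n}$ satisfies $(\P_n)$ whenever $A$ is a finite $R$-domain with $\operatorname{Ker}(R\to A)\subseteq\q$ and $\n$ is a maximal ideal of $A$.
Then the formal fibers of $R_\q$ satisfy $(\P_n)$ geometrically.
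If $\P\ne\reg$, it is enough to make this assumption for $A=R/\p$ with $\p\subseteq\q$.
\end{lem}

\begin{proof}
Take a maximal ideal $\m\supseteq\q$, and put $\Lambda=\widehat{R_\m}$.
Let $\p\subseteq\q$ be a prime ideal and $L$ a finite extension of $\kappa(\p)$.
Choose a finite $R$-domain $A$ with $R/\p\subseteq A\subseteq L$ whose field of fractions is $L$.
When $\P\ne\reg$, we only need $L=\kappa(\p)$ and $A=R/\p$.
The ring $\Lambda\otimes_RA$ is the product of the rings $\widehat{A_\n}$ with $\n$ lying over $\m$.
Hence $\Lambda\otimes_RL$ satisfies $(\P_n)$.

Let $\fQ$ be a prime ideal of $\Lambda$ lying over $\q$, and let $C$ be the completion of $\Lambda_\fQ$.
Complete local rings are excellent \cite[(7.8.3)]{G}, so $\Lambda\to C$ is a regular homomorphism.
Therefore $\Lambda\otimes_RL\to C\otimes_RL$ is flat with regular fibers, and $C\otimes_RL$ satisfies $(\P_n)$ by Lemma \ref{flat} (2).
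As $\widehat{R_\q}\to C$ is faithfully flat, $\widehat{R_\q}\otimes_RL$ satisfies $(\P_n)$ by Lemma \ref{flat} (1).
\end{proof}

We shall use the Nagata criterion in the following known form.

\begin{lem}\label{NC}
Let $\P\in\mathcal{R}$.
\begin{enumerate}[\rm(1)]
\item If $\P(A)$ contains a nonempty open subset for every finite $R$-domain $A$, then $R$ is $\P$-2.
If $\P\ne\reg$, it is enough to assume this for $A=R/\p$ with $\p\in\spec(R)$.
\item If $\P\ne\reg$ and $R$ has $\P$, then $\P(R/\p)$ contains a nonempty open subset for every $\p\in\spec(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\P=\reg$, the assertion (1) is \cite[(6.12.4)]{G}.
The assertion (2) is \cite[Corollaries 1.6 and 3.4]{GM} for $\gor$ and $\ci$, and \cite[Exercise 24.2]{Mat} for $\cm$.
For these three properties, (1) follows from (2) and the Nagata criterion (\cite[Theorems 1.4 and 3.1]{GM} and \cite[Theorem 24.5]{Mat}); the deduction is written out in \cite[Proposition 3.10]{I1}.
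\end{proof}

\begin{rmk}\label{series}
Let $\bm{x}=x_1,\ldots,x_r$ be indeterminates, where $r\ge1$, and put $S=R[[\bm{x}]]$.
The following facts will be used freely.
\begin{enumerate}[\rm(1)]
\item The ring $S$ is $(\bm{x})$-adically complete and faithfully flat over $R$, and $M[[\bm{x}]]=S\otimes_RM$ for every $R$-module $M$.
For an ideal $J$ of $R$, the ideal $JS$ consists of the series whose coefficients all lie in $J$.
In particular, if $\p$ is prime, then so is $\p S$, and the closed fiber of $R_\p\to S_{\p S}$ is a field.
\item The maximal ideals of $S$ are the ideals $\m S+(\bm{x})$ with $\m$ maximal in $R$.
The completion of $S$ at such an ideal is $\widehat{R_\m}[[\bm{x}]]$.
\item If $(R,\m)$ is a complete local ring, then $R\to S$ is regular.
Indeed, it is the composite of $R\to R[\bm{x}]_{(\m,\bm{x})}$ with the completion map of that excellent local ring.
\end{enumerate}
\end{rmk}

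%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Loci over an ideal-adically complete ring}

In this section, $S$ is a ring which is complete with respect to an ideal $I$.
We show that, away from $\V(I)$, an open subset of a locus remains in the locus after completing at a maximal ideal.
Note that $I$ is contained in every maximal ideal of $S$, and that every module-finite $S$-algebra is $I$-adically complete.

\begin{lem}\label{descent}
Let $\m$ be a maximal ideal of $S$, and put $T=\widehat{S_\m}$.
Let $\fQ$ be a prime ideal of $T$ such that $\dim T/\fQ=1$ and $IT\nsubseteq\fQ$, and put $\q=\fQ\cap S$.
Then $S/\q\to T/\fQ$ is an isomorphism, and $\fQ=\q T$.
\end{lem}

\begin{proof}
The ring $T/(\fQ+IT)$ is artinian, so it is a quotient of $T/\m^kT=S/\m^k$ for some $k$.
Thus $S\to T/(\fQ+IT)$ is surjective.
The $S$-module $T/\fQ$ is $I$-adically separated by the Krull intersection theorem, and $S$ is $I$-adically complete.
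By \cite[Theorem 8.4]{Mat}, the map $S\to T/\fQ$ is surjective.
This proves the first assertion.

In particular $S/\q$ is a complete local ring with maximal ideal $\m/\q$, so the map from $S/\q$ to its completion $T/\q T$ is bijective.
Hence the surjection $T/\q T\to T/\fQ$ is bijective as well.
\end{proof}

\begin{lem}\label{curve}
Let $T$ be a local ring, $\fP$ a prime ideal, and $f$ a nonunit of $T$ with $f\notin\fP$.
Then there is a prime ideal $\fQ\supseteq\fP$ such that $f\notin\fQ$ and $\dim T/\fQ=1$.
\end{lem}

\begin{proof}
Let $\fQ$ be maximal among the prime ideals in $\V(\fP)\cap\D(f)$.
It is not the maximal ideal of $T$.
Every height one prime ideal of $T/\fQ$ contains the nonzero image of $f$, so there are only finitely many of them.
By the principal ideal theorem and prime avoidance, $\dim T/\fQ=1$.
\end{proof}

The following theorem is the basis of all that follows.

\begin{thm}\label{key}
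Let $\P$ be an admissible property, $N$ an $S$-module, and $f\in I$.
Suppose that $\D(f)\subseteq\P_S(N)$.
Let $\m$ be a maximal ideal of $S$, and put $T=\widehat{S_\m}$.
Then every prime ideal of $T$ not containing $f$ belongs to $\P_T(T\otimes_SN)$.
\end{thm}

\begin{proof}
Let $\fP$ be a prime ideal of $T$ with $f\notin\fP$.
Since $f\in I\subseteq\m$, Lemma \ref{curve} gives a prime ideal $\fQ\supseteq\fP$ with $f\notin\fQ$ and $\dim T/\fQ=1$.
The prime ideal $\q=\fQ\cap S$ lies in $\D(f)$, so $N_\q$ has $\P$.
By Lemma \ref{descent}, the closed fiber of the flat local homomorphism $S_\q\to T_\fQ$ is a field.
Hence $\fQ\in\P_T(T\otimes_SN)$ by (A3), and $\fP\in\P_T(T\otimes_SN)$ by (A1).
\end{proof}

\begin{cor}\label{generic}
Let $\P\in\mathcal{R}$.
If $S$ is $\P$-2, then $S_f$ is $\P$-quasi-excellent for every $f\in I$.
\end{cor}

\begin{proof}
Clearly $S_f$ is $\P$-2.
Let $\q\in\D(f)$, and let $A$ be a finite $S$-domain with $\operatorname{Ker}(S\to A)\subseteq\q$.
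Then $IA\ne0$, and $\P(A)$ is a nonempty open set.
Hence $\D(g)\subseteq\P(A)$ for some nonzero $g\in IA$.
By Theorem \ref{key} applied to $A$, the ring $\widehat{A_\n}[1/g]$ has $\P$ for every maximal ideal $\n$ of $A$.
So does its localization, the generic fiber of $A\to\widehat{A_\n}$.
Now apply Lemma \ref{fibers}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The openness of the $\P$-locus of $M[[\bm{x}]]$}

In this section we determine the interior of the $\P$-locus of $M[[\bm{x}]]$ for an admissible property $\P$.
Fix $\bm{x}=x_1,\ldots,x_r$ with $r\ge1$.
Put $S=R[[\bm{x}]]$, and let $\pi:\spec(S)\to\spec(R)$ be the natural surjection.

\begin{dfn}
For an $R$-module $M$, let $Z_\P(M)$ be the set of all prime ideals of the form $\fP\cap R$, where $\m$ is a maximal ideal of $R$ and $\fP$ is a prime ideal of $\widehat{R_\m}$ lying outside the $\P$-locus of $\widehat{M_\m}$.
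\end{dfn}

\begin{thm}\label{closure}
Let $\P$ be an admissible property and $M$ an $R$-module.
Then the closure of $\spec(S)\setminus\P_S(M[[\bm{x}]])$ is equal to $\pi^{-1}\bigl(\overline{Z_\P(M)}\bigr)$.
\end{thm}

\begin{proof}
Put $X=\spec(S)\setminus\P_S(M[[\bm{x}]])$.
Let $J$ be the intersection of the prime ideals in $Z_\P(M)$, with $J=R$ if there are none.
We have to prove $\overline{X}=\V(JS)$.

Let $\q\in X$, and take a maximal ideal $\m S+(\bm{x})$ containing $\q$.
Put $\Lambda=\widehat{R_\m}$ and $T=\Lambda[[\bm{x}]]$.
There is a prime ideal $\fQ$ of $T$ lying over $\q$, and it lies outside $\P_T(T\otimes_RM)$ by (A2).
Since $\Lambda\to T$ is regular, (A3) shows that $\fQ\cap\Lambda$ lies outside $\P_\Lambda(\Lambda\otimes_RM)$.
Thus $\q\cap R\in Z_\P(M)$.
This gives $\overline{X}\subseteq\V(JS)$.

For the opposite inclusion, it suffices to show that an element $F\in S$ which lies in every member of $X$ belongs to $JS$.
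Put $f=x_1F$.
Then $f\in(\bm{x})$ and $\D(f)\subseteq\P_S(M[[\bm{x}]])$.
Let $\p\in Z_\P(M)$, and write $\p=\fP\cap R$, where $\fP$ is a prime ideal of $\Lambda=\widehat{R_\m}$ outside $\P_\Lambda(\Lambda\otimes_RM)$.
Put $T=\Lambda[[\bm{x}]]$ again.
By (A2), the prime ideal $\fP T$ lies outside $\P_T(T\otimes_RM)$.
Theorem \ref{key} therefore gives $f\in\fP T$.
This means that all the coefficients of $F$ lie in $\fP\cap R=\p$.
As $\p$ was arbitrary, they lie in $J$, and $F\in JS$.
\end{proof}

By Example \ref{adm}, the next result includes Theorem \ref{main3}.

\begin{cor}\label{criterion}
Let $\P$ be an admissible property and $M$ an $R$-module.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\P_S(M[[\bm{x}]])$ is open.
\item $\P_R(M)$ is open, and for every maximal ideal $\m$ of $R$ its inverse image in $\spec(\widehat{R_\m})$ is the $\P$-locus of $\widehat{M_\m}$.
\end{enumerate}
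When they hold, $\P_S(M[[\bm{x}]])=\pi^{-1}(\P_R(M))$.
\end{cor}

\begin{proof}
Let $X$ and $Y$ be the complements of $\P_S(M[[\bm{x}]])$ and $\P_R(M)$, and put $Z=Z_\P(M)$.
By (A2) we have $\pi^{-1}(Y)\subseteq X$ and $Y\subseteq Z$, and the condition (2) says exactly that $Y$ is closed and $Z=Y$.

If (2) holds, then $\overline{X}=\pi^{-1}(Y)\subseteq X$ by Theorem \ref{closure}.
This gives (1) and the last assertion.
Suppose that (1) holds, and let $\p\in\overline{Z}$.
Then $\p S\in\pi^{-1}(\overline{Z})=X$.
The closed fiber of $R_\p\to S_{\p S}$ is a field, so $\p\in Y$ by (A3).
Hence $\overline{Z}\subseteq Y\subseteq Z$, which gives (2).
\end{proof}

\begin{cor}\label{domain}
Let $R$ be a domain and $\P\in\mathcal{R}$.
Then $\P(S)$ contains a nonempty open subset if and only if there is a nonzero element $a\in R$ such that $\widehat{R_\m}[1/a]$ has $\P$ for every maximal ideal $\m$ of $R$.
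For such an element $a$, the rings $R_a$ and $S_a$ have $\P$.
\end{cor}

\begin{proof}
By Theorem \ref{closure}, the locus $\P(S)$ has nonempty interior if and only if $Z_\P(R)$ is not dense, that is, $Z_\P(R)\subseteq\V(a)$ for some $a\ne0$.
In this case $S_a$ has $\P$ by the same theorem, and $R_a$ has $\P$ by (A2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rings characterized by the openness of loci}

In this section we prove Theorems \ref{main1} and \ref{main2}.
We keep the notation $\bm{x}=x_1,\ldots,x_r$ with $r\ge1$.
Recall Gabber's theorem \cite[Main Theorem 1]{KS}: if a ring $S$ is $I$-adically complete and $S/I$ is quasi-excellent, then so is $S$.
The main result of this section is the following.

\begin{thm}\label{qe}
Let $\P\in\mathcal{R}$.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is $\P$-quasi-excellent.
\item $R[[\bm{x}]]$ is $\P$-2.
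\item $\P(A[[\bm{x}]])$ is open for every module-finite $R$-algebra $A$.
\item $\P(A[[\bm{x}]])$ contains a nonempty open subset for every finite $R$-domain $A$.
\end{enumerate}
If $\P\ne\reg$, then the following is also equivalent.
\begin{enumerate}
\item[\rm(5)] $\P((R/\p)[[\bm{x}]])$ contains a nonempty open subset for every $\p\in\spec(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (2) $\Rightarrow$ (3) holds because $A[[\bm{x}]]$ is module-finite over $R[[\bm{x}]]$.
The implications (3) $\Rightarrow$ (4) $\Rightarrow$ (5) are clear, since the zero ideal of a domain lies in the $\P$-locus.

(4) $\Rightarrow$ (1):
Let $A$ be a finite $R$-domain.
By Corollary \ref{domain}, there is a nonzero $a\in A$ such that $A_a$ has $\P$ and $\widehat{A_\n}[1/a]$ has $\P$ for every maximal ideal $\n$ of $A$.
The first statement and Lemma \ref{NC} (1) show that $R$ is $\P$-2.
The second shows that the generic fiber of $A\to\widehat{A_\n}$ has $\P$, and Lemma \ref{fibers} gives the condition on formal fibers.
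For $\P\ne\reg$, the same two lemmas require only $A=R/\p$, so this argument also proves (5) $\Rightarrow$ (1).

(1) $\Rightarrow$ (3):
The locus $\P(A)$ is open.
Let $\n$ be a maximal ideal of $A$, lying over the maximal ideal $\m$ of $R$.
The fiber of $A\to\widehat{A_\n}$ over a prime ideal $\q\subseteq\n$ is a direct factor of $\widehat{R_\m}\otimes_R\kappa(\q)$, and $\kappa(\q)$ is finite over $\kappa(\q\cap R)$.
Hence this fiber has $\P$.
By (A2) and (A4), the locus $\P(\widehat{A_\n})$ is the inverse image of $\P(A)$.
Corollary \ref{criterion} shows that $\P(A[[\bm{x}]])$ is open.

(1) $\Rightarrow$ (2):
For $\P=\reg$ this follows from Gabber's theorem.
For the other properties we argue as in \cite[Lemma 4.1]{K}.
Let $\q$ be a prime ideal of $S=R[[\bm{x}]]$, and put $\p=\q\cap R$.
By (1) $\Rightarrow$ (4) and Corollary \ref{domain}, there is $a\in R\setminus\p$ such that $(S/\p S)_a$ has $\P$.
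The domain $(S/\q)_a$ is a homomorphic image of this ring.
Hence $\P(S/\q)$ contains a nonempty open subset by Lemma \ref{NC} (2), and $S$ is $\P$-2 by Lemma \ref{NC} (1).
\end{proof}

\begin{cor}\label{largest}
Let $\P\in\mathcal{R}$.
The $\P$-quasi-excellent rings form the largest class $\mathcal{C}$ of rings with the following properties.
\begin{enumerate}[\rm(1)]
\item If $R\in\mathcal{C}$, then $R[[x]]$ and all module-finite $R$-algebras belong to $\mathcal{C}$.
\item If $R\in\mathcal{C}$ is a domain, then $\P(R)$ contains a nonempty open subset.
\end{enumerate}
\end{cor}

\begin{proof}
Every member of such a class satisfies the condition (4) of Theorem \ref{qe}, and so is $\P$-quasi-excellent.
Conversely, let $R$ be $\P$-quasi-excellent.
Then $R[[x]][[y]]$ is $\P$-2 by Theorem \ref{qe} with $r=2$, and so is $A[[y]]$ for every module-finite $R$-algebra $A$.
By Theorem \ref{qe} with $r=1$, the rings $R[[x]]$ and $A$ are $\P$-quasi-excellent.
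The property (2) holds by definition.
\end{proof}

If more variables are allowed, homomorphic images suffice for the regular property too.

\begin{cor}
A ring $R$ is quasi-excellent if and only if, for all $r$, the regular locus of every homomorphic image of $R[[x_1,\ldots,x_r]]$ is open.
\end{cor}

\begin{proof}
The ``only if'' part follows from Theorem \ref{qe}.
For the converse, let $A$ be a finite $R$-domain, generated as an $R$-algebra by $\alpha_1,\ldots,\alpha_s$.
Let $B$ be the image of the homomorphism $R[[x,y_1,\ldots,y_s]]\to A[[x]]$ given by substituting $\alpha_ix$ for $y_i$.
The $R[[x]]$-algebra $A[[x]]$ is generated by the $\alpha_i$, so $B_x=A[[x]]_x$.
Since $\reg(B)$ is open and nonempty, $\reg(A[[x]])$ contains a nonempty open subset.
Thus the condition (4) of Theorem \ref{qe} holds.
\end{proof}

Universal catenarity can also be read off from $R[[x]]$.
This is known (compare \cite{Leq}), and we include a proof because Lemma \ref{descent} gives a short one.

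\begin{prop}\label{catenary}
A ring $R$ is universally catenary if and only if $R[[x]]$ is catenary.
\end{prop}

\begin{proof}
We use Ratliff's theorem \cite[Theorems 31.6 and 31.7]{Mat}: a local ring $B$ is universally catenary if and only if the completion of $B/\p$ is equidimensional for every prime ideal $\p$, and a local ring with equidimensional completion is universally catenary.
The minimal prime ideals of $R[[x]]$ are extended from those of $R$, so we may assume that $R$ is a domain.
Put $S=R[[x]]$, let $\m$ be a maximal ideal of $R$, and put $\n=\m S+xS$, $\Lambda=\widehat{R_\m}$ and $T=\Lambda[[x]]$.

If $R$ is universally catenary, then $\Lambda$ is equidimensional, hence so is $T$, and $S_\n$ is catenary.

Suppose that $S$ is catenary.
It suffices to show that $\Lambda$ is equidimensional.
Let $\fP$ be a minimal prime ideal of $\Lambda$, and choose $h\in\Lambda\setminus\fP$ lying in all the other minimal prime ideals.
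By Lemma \ref{curve}, there is a prime ideal $\fQ\supseteq\fP T$ with $xh\notin\fQ$ and $\dim T/\fQ=1$.
The only minimal prime ideal of $T$ contained in $\fQ$ is $\fP T$, and $T/\fP T$ is a catenary local domain.
Hence $\height\fQ=\dim T/\fP T-1=\dim\Lambda/\fP$.
Put $\q=\fQ\cap S$.
By Lemma \ref{descent}, we have $\height\q=\height\fQ$ and $\height(\n/\q)=1$.
As $S$ is a catenary domain,
$$
\dim\Lambda+1=\height\n=\height\q+1=\dim\Lambda/\fP+1.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Combine Theorem \ref{qe} for $\P=\reg$ with Proposition \ref{catenary}.
\end{proof}

We now turn to loci of modules.
For the condition $(\T_n)$ we refer to \cite[Definition 2.1]{K}.

\begin{thm}\label{modules}
\begin{enumerate}[\rm(1)]
\item If $R$ is $\gor$-quasi-excellent, then the $\fid$ and $\gor$-loci of every module over every finitely generated $R[[x]]$-algebra are open.
Conversely, if the $\fid$-locus of every module over every homomorphic image of $R[[x]]$ is open, then $R$ is $\gor$-quasi-excellent.
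\item If $R$ is $\cm$-quasi-excellent, then the $\cm$, $\mcm$, $(\S_n)$ and $(\T_n)$-loci of every module over every finitely generated $R[[x]]$-algebra are open.
Conversely, if the $\cm$-locus of every module over every homomorphic image of $R[[x]]$ is open, then $R$ is $\cm$-quasi-excellent.
\end{enumerate}
\end{thm}

\begin{proof}
Kimura proved that if $\gor(B/\q)$ contains a nonempty open subset for all prime ideals $\q$ of a ring $B$, then the $\fid$ and $\gor$-loci of all $B$-modules are open \cite[Corollaries 3.7 and 7.6]{K}.
Under the same assumption on $\cm(B/\q)$, he proved the openness of the four loci in (2) \cite[Corollaries 5.5 and 6.2]{K}.
Hence the first halves follow from the implication (1) $\Rightarrow$ (2) of Theorem \ref{qe}.

For the converses, put $B=(R/\p)[[x]]$.
Then $\fid_B(B)=\gor(B)$ and $\cm_B(B)=\cm(B)$, so the condition (5) of Theorem \ref{qe} is satisfied.
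\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Combine Theorem \ref{modules} with Proposition \ref{catenary}.
\end{proof}

We end this section with a categorical form of Theorem \ref{main1}.
A \textit{generator} of a triangulated category is an object which is contained in no proper thick subcategory.

\begin{cor}
A ring $R$ is quasi-excellent if and only if the bounded derived category $\mathsf{D^b}(\operatorname{mod}B)$ has a generator for every domain $B$ that is module-finite over $R[[x]]$.
\end{cor}

\begin{proof}
Iyengar and Takahashi \cite[Theorem 1.1]{IT} proved, for a ring $C$, that $\mathsf{D^b}(\operatorname{mod}C/\q)$ has a generator for all prime ideals $\q$ if and only if $\reg(C/\q)$ contains a nonempty open subset for all $\q$.
Apply this to the module-finite $R[[x]]$-algebras $C$.
By Lemma \ref{NC} (1), the condition in the corollary is equivalent to (J-2) for $R[[x]]$.
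\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The openness of the $(\S_n)$-locus and the normal locus}

In this section we prove Theorem \ref{main4}.
The condition $(\P_n)$ with $n$ finite need not pass from a local ring to its completion, so Theorem \ref{key} does not apply to it.
Instead we move up through the prime ideals one step at a time.

\begin{thm}\label{shift}
Let $S$ be an $I$-adically complete ring, $\P\in\mathcal{R}$, and $n\ge1$ an integer.
Suppose that for every prime ideal $\p\notin\V(I)$ there is $f\in S\setminus\p$ such that $(S/\p)_f$ satisfies $(\P_{n+1})$.
Then $\widehat{S_\m}\otimes_S\kappa(\p)$ satisfies $(\P_n)$ for every maximal ideal $\m$ and every prime ideal $\p\subseteq\m$ with $\p\notin\V(I)$.
\end{thm}

\begin{proof}
Fix $\m$, and suppose that the assertion fails for some $\p$.
Choose $\p$ maximal with this property, and replace $S$ with $S/\p$.
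Put $T=\widehat{S_\m}$.
We are then in the following situation.
\begin{enumerate}[\rm(i)]
\item $S$ is a domain, and $S_f$ satisfies $(\P_{n+1})$ for some nonzero $f\in I$.
\item $T\otimes_S\kappa(\q)$ satisfies $(\P_n)$ for every nonzero prime ideal $\q\subseteq\m$ with $\q\notin\V(I)$.
\item There is a prime ideal $\fP$ of $T$ such that $\fP\cap S=0$, $\depth T_\fP<n$, and $T_\fP$ does not have $\P$.
\end{enumerate}
Since $f\in\m T\setminus\fP$, we have $\dim T/\fP\ge1$.
If $\dim T/\fP=1$, then $\fP=(\fP\cap S)T=0$ by Lemma \ref{descent}.
In that case $T_\fP$ is a field, contrary to (iii).
Thus $\dim T/\fP\ge2$.

Let $\fP_1,\ldots,\fP_t$ be the minimal prime ideals of $\fP+fT$.
We have $\height(\fP_i/\fP)=1$, so no $\fP_i$ contains $\m$.
By prime avoidance, there is $g\in\m$ lying outside all the $\fP_i$; in particular $g\notin\fP$.
Let $\fQ$ be a minimal prime ideal of $\fP+gT$.
Then $\height(\fQ/\fP)=1$.
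If $f\in\fQ$, then $\fQ=\fP_i$ for some $i$, which is impossible because $g\in\fQ$.
Hence $\q=\fQ\cap S$ is nonzero and does not contain $f$.

Put $F=T_\fQ/\q T_\fQ$.
By \eqref{formula} and Ischebeck's theorem \cite[Theorem 17.1]{Mat},
$$
\depth S_\q+\depth F=\depth T_\fQ\le\depth T_\fP+\height(\fQ/\fP)\le n.
$$
As $S_\q$ is a domain and not a field, $\depth S_\q\ge1$.
Therefore $\depth S_\q<n+1$ and $\depth F<n$.
By (i) and (ii), both $S_\q$ and $F$ have $\P$.
Hence $T_\fQ$ has $\P$ by (A4), and so does $T_\fP$ by (A1).
This contradicts (iii).
\end{proof}

\begin{cor}\label{shift2}
Let $\P\in\mathcal{R}$, and let $n\ge1$ be an integer.
Suppose that for every prime ideal $\q$ of $S=R[[x]]$ there is $f\in S\setminus\q$ such that $(S/\q)_f$ satisfies $(\P_{n+1})$.
Then all the fibers of $R\to\widehat{R_\m}$ satisfy $(\P_n)$ for every maximal ideal $\m$ of $R$.
\end{cor}

\begin{proof}
Put $\Lambda=\widehat{R_\m}$ and $T=\Lambda[[x]]$.
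Let $\fP\in\spec(\Lambda)$ and $\p=\fP\cap R$, and suppose that $F=(\Lambda/\p\Lambda)_\fP$ has depth less than $n$.
The prime ideal $\fP T$ lies over $\p S$, which does not contain $x$.
By Theorem \ref{shift}, the local ring $F'=(T/\p T)_{\fP T}$ satisfies $(\P_n)$.
The homomorphism $F\to F'$ is flat and local, and its closed fiber is a field.
Thus $\depth F'=\depth F<n$, so $F'$ has $\P$, and $F$ has $\P$ by (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4} {\rm(1)}]
If $R$ is a Nagata ring, then so is $R[[x]]$ by Marot's theorem \cite{Mar}.
Hence every finite $R[[x]]$-domain has module-finite normalization, and its normal locus is open.

Conversely, suppose that these loci are open, and let $A$ be a finite $R$-domain.
The ring $A$ and all the domains $A[[x]]/\q$ are finite $R[[x]]$-domains.
Hence $A_a$ is normal for some $a\ne0$, and Corollary \ref{shift2} applies to $A$ with $\P=\reg$ and $n=1$.
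It shows that, for every maximal ideal $\n$, the generic fiber of $A\to\widehat{A_\n}$ is reduced.
The ring $\widehat{A_\n}$ embeds in this fiber by flatness, so it is reduced too.
Therefore $A_\n$ has module-finite normalization \cite[Tag 032Y]{St}.
Together with the normality of $A_a$, this implies that $A$ has module-finite normalization \cite[Tag 0333]{St}.
As $A$ was arbitrary, $R$ is a Nagata ring.
\end{proof}

For the second part we need Lyu's theorem \cite{Ly}: if a semi-local ring $S$ is $I$-adically complete and $S/I$ has $(\S_n)$ formal fibers, then so does $S$.
We also need the following lemma.

\begin{lem}\label{semilocal}
Let $n\ge1$, and let $B$ be a semi-local domain whose formal fibers satisfy $(\S_n)$.
Then $B_f$ satisfies $(\S_{n+1})$ for some nonzero $f\in B$.
\end{lem}

\begin{proof}
There are finitely many maximal ideals, so we may assume that $B$ is local.
Write $T=\widehat{B}$ as a quotient of a regular local ring $\Lambda$, and regard $\spec(T)$ as a closed subset of $\spec(\Lambda)$.
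Put $W_i=\supp\Ext_\Lambda^i(T,\Lambda)$ and $E(\fQ)=\{i\mid\fQ\in W_i\}$ for $\fQ\in\spec(T)$.
The largest element of $E(\fQ)$ is the projective dimension of $T_\fQ$ over $\Lambda_\fQ$, and the smallest is its grade.
Hence
\begin{equation}\label{ext}
\depth T_\fQ=\dim\Lambda_\fQ-\max E(\fQ),\qquad \dim T_\fQ=\dim\Lambda_\fQ-\min E(\fQ).
\end{equation}
Let $\Sigma$ be the finite set of all minimal elements of the closed sets $\bigcap_{i\in E}W_i$, where $E$ runs over the nonempty subsets of $\{0,\ldots,\dim\Lambda\}$.
Every $\fQ\in\spec(T)$ contains some $\fP\in\Sigma$ with $E(\fP)=E(\fQ)$.
Choose a nonzero $f\in B$ which lies in each nonzero ideal of the form $\fP\cap B$ with $\fP\in\Sigma$.

Let $\q\in\D(f)$ be a nonzero prime ideal with $\depth B_\q\le n$.
We prove that $B_\q$ is Cohen--Macaulay.
Let $\fQ$ be minimal among the prime ideals of $T$ lying over $\q$, so that $\depth T_\fQ=\depth B_\q$.
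Take $\fP\in\Sigma$ with $\fP\subseteq\fQ$ and $E(\fP)=E(\fQ)$.
Since $f\notin\fP$, we have $\fP\cap B=0$, and in particular $\fP\ne\fQ$.
By \eqref{ext}, $\depth T_\fP<\depth T_\fQ\le n$.
Now $T_\fP$ is a local ring of the generic formal fiber, so it is Cohen--Macaulay.
By \eqref{ext} again, so is $T_\fQ$, and hence so is $B_\q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4} {\rm(2)}]
The first assertion follows from Corollary \ref{shift2} and Lemma \ref{fibers} with $\P=\cm$.
Suppose that $R$ is semi-local with $(\S_n)$ formal fibers.
By Lyu's theorem, the semi-local ring $R[[x]]$ has $(\S_n)$ formal fibers, and so does each $R[[x]]/\q$.
Now apply Lemma \ref{semilocal}.
\end{proof}

\begin{rmk}
For a general ring $R$, a converse to the first assertion of Theorem \ref{main4} (2) must also assume that the $(\S_{n+1})$-locus of each $R/\p$ contains a nonempty open subset.
We have not proved that this additional assumption is sufficient.
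\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}

In this section we illustrate the results and show that the two axioms of quasi-excellence cannot be interchanged in Theorem \ref{main1}.
The hypotheses of the Nagata criterion for $\gor$ and $\cm$ pass to polynomial rings \cite[Lemmas 4.1 and 5.1]{K}.
The first example shows that they do not pass to power series rings.
Rings of this kind go back to \cite{FR}.
We obtain them from a theorem of Lech \cite{Le}: a complete local ring of positive depth which contains a field is the completion of a local domain.

\begin{ex}
Let $k$ be a field.
Note that if $R$ is a local domain, then every associated prime ideal of $\widehat{R}$ lies over the zero ideal.
\begin{enumerate}[\rm(1)]
\item Let $R$ be a local domain with $\widehat{R}\cong k[[s,y,z]]/(y,z)^2$.
Every finite $R$-domain is a field or a one-dimensional semi-local ring, so $R$ satisfies (J-2) by Lemma \ref{NC}.
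The localization of $\widehat{R}$ at $(y,z)$ is not Gorenstein.
By Corollary \ref{domain}, the Gorenstein locus of the two-dimensional Cohen--Macaulay local domain $R[[x]]$ contains no nonempty open subset.
\item Let $R$ be a local domain with $\widehat{R}\cong k[[s,t,y]]/(y^2,yt)$.
Since $\dim R=2$, each $R/\p$ is Cohen--Macaulay away from its closed point, and $R$ is $\cm$-2.
The embedded prime ideal $(y,t)$ lies in the generic formal fiber.
By Corollary \ref{domain}, the Cohen--Macaulay locus of $R[[x]]$ contains no nonempty open subset.
By Theorem \ref{main4} (2), even the $(\S_2)$-locus of some $R[[x]]/\q$ contains none.
\end{enumerate}
\end{ex}

The last example shows that the axiom (G) for $R[[x]]$ does not imply that $R$ is quasi-excellent.

\begin{ex}
Let $R$ be the localization of $\mathbb{Q}[y_i^2,y_i^3\mid i\ge1]$ at the complement of the union of the prime ideals $(y_i^2,y_i^3)$.
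By \cite{Ho}, this is a one-dimensional noetherian domain whose local rings at maximal ideals are singular and essentially of finite type over fields.
It has infinitely many maximal ideals, so it satisfies (G) but not (J-2).

We check that $S=R[[x]]$ satisfies (G).
Let $\m$ be a maximal ideal of $R$, and put $T=\widehat{R_\m}[[x]]$.
Since $S$ contains $\mathbb{Q}$, by \cite[Theorem 32.4]{Mat} it is enough to show that the fiber of $S\to T$ over each prime ideal $\q\subseteq\m S+xS$ is regular.
If $x\in\q$, this is a formal fiber of $R_\m$.
If $x\notin\q\ne0$, then every prime ideal $\fQ$ of $T$ lying over $\q$ has $\dim T/\fQ=1$, because $\dim T=2$; the fiber is then a field by Lemma \ref{descent}.
Finally, take a nonzero $a\in\m$.
The ring $\widehat{R_\m}[1/a]$ is regular, and so is $T[1/a]$ by Remark \ref{series} (3).
Hence the fiber over the zero ideal is regular.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
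\end{document}
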